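# Effective multiple recurrence for commuting measure-preserving transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downey, Nandakumar and Nies conjectured that a Martin-Löf random point of a $\Pi^0_1$ set returns to that set simultaneously under any finitely many commuting computable measure-preserving transformations. We refute this conjecture and show that the Multiple Recurrence Theorem determines a randomness notion strictly between Martin-Löf randomness and difference randomness.

A Turing degree contains a Martin-Löf random counterexample exactly when it lies above $\mathbf 0'$. By cutting and stacking, we make every Martin-Löf random point that truth-table computes $\Omega$ into a counterexample. Nevertheless, some Turing complete Martin-Löf random point recurs for all commuting transformations. The conjecture does hold when the transformations are weakly mixing.

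## 1 Introduction

Let $T_1,\dots,T_k$ be commuting measure-preserving transformations of a probability space $(X,\mu)$, and let $P$ have positive measure. The Multiple Recurrence Theorem of Furstenberg and Katznelson (1978) implies that for almost every $x\in P$ there is an $r\ge1$ with
$$T_1^r(x),\dots,T_k^r(x)\in P.\tag{1}$$
When these objects are effective, one can ask how random an individual point must be for (1) to have a solution.

**Definition 1.1.** A *system* on a computable probability space is a tuple of computable measure-preserving transformations $T_1,\dots,T_k:D\to D$ that commute on a common domain $D$ of measure 1. A point $x$ is *multiply recurrent* if (1) has a solution $r\geq 1$ for every system with $x\in D$ and every $\Pi^0_1$ set $P\ni x$ of positive measure.

**Conjecture 1.2** (Downey, Nandakumar and Nies 2016, §6.2). Every Martin-Löf random point of a computable probability space is multiply recurrent.

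### 1.1 Prior work

The following results bear on this conjecture.

(i) For $k=1$, Kučera (1985) proved it for the shift, and Bienvenu et al. (2012) proved it for ergodic transformations.

(ii) Downey, Nandakumar and Nies (2016) proved it for powers of the shift on $2^{\mathbb N}$ and for the $k$ coordinate shifts on $2^{\mathbb N^k}$. For arbitrary systems they observed that weak 2-randomness suffices. They also record Rute's remark that, in Cantor space, Schnorr randomness suffices if $P$ has computable measure.

(iii) Westrick proved a version for powers of a computable irrational rotation, in which one may choose the direction of rotation. This is reported in §7 of the same paper, where the conjecture is noted to be open even for Kronecker systems.

(iv) Veltri (2026) studied recurrence under one transformation, not necessarily ergodic, in sets containing the point. He states the case $k=1$ as a conjecture, and he obtains multiple recurrence with positive upper frequency in $\Sigma^0_n$ sets for weakly $(n+2)$-random points.

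Our concern is with $k\ge2$, where we know of no earlier counterexample and no general sufficient randomness notion weaker than weak 2-randomness.

### 1.2 Main results

**Theorem 1.3.** Conjecture 1.2 is false. In Cantor space with the Lebesgue measure,
$$\text{difference random}\implies\text{Martin-Löf random and multiply recurrent}\implies\text{Martin-Löf random},$$
and neither implication can be reversed.

Table 1 shows how the answer depends on the transformations. Its first row includes both shift theorems in (ii). Table 2 shows how the answer depends on the point.

| Transformations | Does Martin-Löf randomness suffice? |
|---|---|
| Commuting and weakly mixing, on $2^{\mathbb N}$ | Yes (Theorem 2.3) |
| Commuting and ergodic | No, even for two circle rotations (Theorem 3.1) |

*Table 1: The conjecture for two classes of systems*

| Martin-Löf random point $x\in2^{\mathbb N}$ | Multiply recurrent? |
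|---|---|
| $x\not\ge_T\emptyset'$ | Always (Theorem 2.1) |
| $x\ge_{tt}\Omega$ | Never (Theorem 3.4) |
| $x$ in a given degree $\mathbf a\ge\mathbf 0'$ | Not always (Theorem 3.5) |
| $x\equiv_T\emptyset'$ | Sometimes (Theorem 4.1) |

*Table 2: Multiple recurrence and computational strength*

Our construction in Theorem 3.4 shares its general framework with Veltri (2026). He starts from a point and builds a transformation for it, using monotone maps on strings, so that its iterates fall into an effectively open set that omits the point. Franklin and Towsner (2014) had earlier used cutting and stacking against Birkhoff's theorem. Both papers treat non-random points. We handle random points by steering just one of $T^r(x)$ and $T^{-r}(x)$ into the open set, for each $r$.

Veltri also shows that a point can recur because it is suitably generic, without being any more random. Theorem 4.1 exhibits a similar phenomenon, although the point must be found by a different construction.

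### 1.3 Organization

Section 2 gives the sufficient conditions. Section 3 constructs transformations that violate multiple recurrence. Section 4 constructs the Turing complete multiply recurrent point. Appendix A states the cited theorems and proves three auxiliary lemmas.

### 1.4 Notation

- $[\sigma]$ is the cylinder of a string $\sigma$, and $\lambda$ is the Lebesgue measure on $2^{\mathbb N}$.
- $x{\restriction}n$ is the prefix of $x$ of length $n$. Sequences, and strings of equal length, are compared lexicographically. The real with binary expansion $a$ is $0.a$.
- For $v\in\mathbb N^k$, we write $T^v=T_1^{v_1}\cdots T_k^{v_k}$.
- A *corner* is a set $\{v,v+re_1,\dots,v+re_k\}\subseteq\mathbb N^k$ with $r\ge1$, where the $e_i$ are the standard basis vectors. The number $M(k,\delta)$ is defined in Theorem A.1.
- Given a system and a set $P$, a point $y\in D$ is *$N$-blocked* if for each $1\le r\le N$ there is an $i$ with $T_i^r(y)\notin P$.

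If $P$ is $\Pi^0_1$, the $N$-blocked points are exactly the points of $D$ in some $\Sigma^0_1$ set $U_N$, obtained uniformly in $N$.

## 2 Effective multiple recurrence for random points

### 2.1 Recurrence for difference random points

**Theorem 2.1.** In any computable probability space $(X,\mu)$, every difference random point is multiply recurrent.

*Proof.* Suppose (1) has no solution for some $x\in P\cap D$. Then $x\in P\cap U_N$ for all $N$.

Given $j$, let $M=M(k,2^{-j})$ and $B=P\cap U_M\cap D$. For $y\in D$, the set
$$\{v\in\{0,\dots,M-1\}^k:T^v(y)\in B\}$$
contains no corner. Indeed, a corner at $v$ would make $T^v(y)$ an $M$-blocked point satisfying (1) for some $r<M$. So this set has fewer than $2^{-j}M^k$ elements.

Integrating over $y$ gives $\mu(P\cap U_M)\le2^{-j}$. Since $M$ is computable from $j$, we have a difference test capturing $x$. ∎

### 2.2 Recurrence under weak mixing

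A transformation $T$ is *weakly mixing* if every bounded measurable real function $g$ satisfies
$$\frac1H\sum_{h<H}\left|\int g\cdot(g\circ T^h)-\Big(\int g\Big)^2\right|\to0\quad\text{as }H\to\infty.$$

Fix a system on $(2^{\mathbb N},\lambda)$. Call $g$ *simple* if it is a rational polynomial in the functions $\mathbf 1_{[\eta]}\circ T^v$. Integrals of simple functions are uniformly computable by Lemma A.4. The next lemma is an effective form of the usual van der Corput argument.

**Lemma 2.2.** Suppose each $T_i$ is weakly mixing, and let $0\le j\le k$. From a simple $g$ with $|g|\le1$ and a rational $\varepsilon>0$, one can compute an $N_0$ with the following property. For all $N\ge N_0$ and all measurable $f_1,\dots,f_j$ with values in $[-1,1]$, the average
$$\Lambda=\frac1N\sum_{r=1}^N\int g\prod_{i=1}^j f_i\circ T_i^r\,d\lambda$$
satisfies $|\Lambda|\le|\int g|+\varepsilon$.

*Proof.* We use induction on $j$, the case $j=0$ being trivial. For $h<H$, put
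$$g_h=g\circ T_j^{H-h},\qquad f_{i,h}=f_i\circ T_i^hT_j^{H-h}.$$
By weak mixing, $H^{-2}\sum_{h,h'<H}|\int g_hg_{h'}|$ tends to $(\int g)^2$. Search for an $H$ that makes it less than $(\int g)^2+\varepsilon^2/8$.

Replacing $r$ by $r+h$ changes $\Lambda$ by at most $2H/N$, and composing an integrand with $T_j^{H-h}$ does not change its integral. Averaging over $h$, we find that $\Lambda$ is within $2H/N$ of
$$\Lambda'=\frac1N\sum_{r=1}^N\int (f_j\circ T_j^{r+H})\cdot\frac1H\sum_{h<H}g_h\prod_{i<j}f_{i,h}\circ T_i^r\,d\lambda .$$
The Cauchy–Schwarz inequality gives
$$|\Lambda'|^2\le\frac1{H^2}\sum_{h,h'<H}\frac1N\sum_{r=1}^N\int g_hg_{h'}\prod_{i<j}(f_{i,h}f_{i,h'})\circ T_i^r\,d\lambda .$$

Apply the inductive hypothesis to each $g_hg_{h'}$ with error $\varepsilon^2/8$. For $N$ beyond a computable bound, we get $|\Lambda'|^2\le(\int g)^2+\varepsilon^2/4$. Requiring also $N\ge4H/\varepsilon$ completes the proof. ∎

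We now argue as Bienvenu et al. (2012) do for one transformation. The set need not contain the point here.

**Theorem 2.3.** Let $T_1,\dots,T_k$ be a system on $(2^{\mathbb N},\lambda)$ in which each $T_i$ is weakly mixing. Then (1) has a solution for every $\Pi^0_1$ set $P$ of positive measure and every Martin-Löf random $x\in D$.

*Proof.* By Theorem A.1, fix a rational $c>0$ and an $N_1$ such that
$$\frac1N\sum_{r=1}^N\lambda\Big(\bigcap_iT_i^{-r}P\Big)\ge2c\qquad\text{for all }N\ge N_1.$$
Given a string $\rho$, apply Lemma 2.2 with $j=k$, $g=\mathbf 1_{[\rho]}-\lambda[\rho]$, $f_i=\mathbf 1_P$ and $\varepsilon=c\lambda[\rho]$. We obtain an $N\ge N_1$, computable from $\rho$, with
$$\frac1N\sum_{r=1}^N\lambda\Big([\rho]\cap\bigcap_iT_i^{-r}P\Big)\ge c\lambda[\rho].$$

Hence $S_\rho=[\rho]\cap U_N$ has measure at most $(1-c)\lambda[\rho]$. If (1) has no solution for $x$, then $x\in S_\rho$ for every $\rho\subset x$. By Lemma A.5, $x$ is not Martin-Löf random. ∎

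## 3 Failing multiple recurrence

### 3.1 Rotations and endpoints

The conjecture fails for an elementary reason. A left-c.e. real is the left endpoint of a $\Pi^0_1$ interval, a fact familiar from the study of Lebesgue density (Bienvenu et al. 2014).

**Theorem 3.1.** Conjecture 1.2 fails on the circle $\mathbb R/\mathbb Z$ for the ergodic rotations $T_1(y)=y+\sqrt2$ and $T_2(y)=y-\sqrt2$.

*Proof.* Let $x=\Omega/4$, which is left-c.e. and Martin-Löf random, and let $P=[x,1/4]$. This is a $\Pi^0_1$ set of positive measure containing $x$.

If (1) held, then $r\sqrt2\equiv u$ and $-r\sqrt2\equiv u'$ modulo 1 for some $u,u'\in(0,1/4]$. Then $u+u'$ would be an integer in $(0,1/2]$, which is impossible. ∎

To reach other points, we isolate the property of $\Omega$ that was used.

**Definition 3.2.** A point $x\in2^{\mathbb N}$ is an *endpoint* if there are a computable measure-preserving homeomorphism $\Psi:2^{\mathbb N}\to2^{\mathbb N}\times2^{\mathbb N}$ and a $\Pi^0_1$ set $P\ni x$ such that, writing $\Psi(x)=(a,w)$, no point $\Psi^{-1}(a',w)$ with $a'<a$ lies in $P$.

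**Lemma 3.3.** A Martin-Löf random endpoint is not multiply recurrent. The failure is witnessed by a system of the form $T,T^{-1}$.

*Proof.* Let $E=\{b\in2^{\mathbb N}:0.b\notin\mathbb Q(\sqrt2)\}$. For $b\in E$, let $R(b)$ be the binary expansion of $0.b+\sqrt2$ modulo 1. Then $R$ is a measure-preserving bijection of $E$, and both $R$ and $R^{-1}$ are computable. Put
$$T=\Psi^{-1}\circ(R\times\mathrm{id})\circ\Psi\qquad\text{on}\qquad D=\Psi^{-1}(E\times2^{\mathbb N}).$$
Since $a$ is Martin-Löf random, $x\in D$.

Replace $P$ by its intersection with $\Psi^{-1}([a{\restriction}2]\times2^{\mathbb N})$. This $\Pi^0_1$ set still contains $x$, so it has positive measure. If $T^r(x)$ and $T^{-r}(x)$ both lay in it, then $0.R^r(a)-0.a$ and $0.R^{-r}(a)-0.a$ would both lie in $(0,1/4]$. Their sum is an integer, a contradiction. ∎

### 3.2 Constructing the transformation

**Theorem 3.4.** Let $x\in2^{\mathbb N}$ be Martin-Löf random. Suppose $\Phi(x)=\beta$, where $\Phi:2^{\mathbb N}\to2^{\mathbb N}$ is total computable and $0.\beta$ is a left-c.e. Martin-Löf random real. Then $x$ is an endpoint, and hence is not multiply recurrent.

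*Proof.* We proceed in three steps.

*Step 1: Sketching the construction*

The map $\Phi$ need not preserve measure or be a coordinate of a product, so we cannot simply lift a rotation through it. Instead we arrange Cantor space in stacks of cylinders, with $\Phi$ roughly increasing up each stack.

At each stage we cut every cylinder into a lower and an upper half according to $\Phi$. We then slice the halves and restack them, doubling the height. The limit map $\Psi$ records a point's height and its stack. The order can only be wrong at the cuts, and $\beta$ avoids almost all cuts because it is random.

*Step 2: Defining the stacks*

We define lengths $\ell_m$ and bijections $t_m:2^{\ell_m}\to2^m\times2^{\ell_m-m}$, starting with $\ell_0=0$.

Given $\ell_m$, let $L_m=\ell_m+m$. Compute $\ell_{m+1}\ge\ell_m+2$ so large that $\Phi(y){\restriction}L_m$ depends only on $y{\restriction}\ell_{m+1}$. Call $\Phi(y){\restriction}L_m$ the *value* of $y{\restriction}\ell_{m+1}$.

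For each $\sigma\in2^{\ell_m}$, list its extensions of length $\ell_{m+1}$ in order of nondecreasing value, breaking ties lexicographically. Suppose $\tau$ has position $j$ in this list, counting from 0. Write $j$ in binary with $\ell_{m+1}-\ell_m$ digits as $b\eta$, where $b$ is the leading bit. If $t_m(\sigma)=(\alpha,\omega)$, set
$$t_{m+1}(\tau)=(\alpha b,\omega\eta).$$
The *pivot* of $\sigma$ is the value of the first extension in the list with $b=1$.

These bijections are computable and monotone, and both output lengths tend to infinity. Each matches cylinders with rectangles of the same measure. Their limit $\Psi$ is therefore a computable measure-preserving homeomorphism.

*Step 3: Showing that $x$ is an endpoint*

Stage $m$ has at most $2^{\ell_m}$ pivots, each of length $\ell_m+m$. Their cylinders have total measure at most $2^{-m}$, so the pivots form a Solovay test. Fix $m_0$ such that $\beta{\restriction}L_m$ is not a pivot of stage $m$ for any $m\ge m_0$. Let
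$$P=\{y\in[x{\restriction}\ell_{m_0}]:\Phi(y)\ge\beta\}.$$
This set contains $x$, and it is $\Pi^0_1$ because $0.\beta$ is left-c.e. and irrational.

Write $\Psi(x)=(a,w)$, and suppose $y\in P$ has $\Psi(y)=(a',w)$ with $a'<a$. Let $m$ be the first position at which $a'$ and $a$ differ. Then $m\ge m_0$, since $y$ extends $x{\restriction}\ell_{m_0}$.

As $t_m$ is injective, $x$ and $y$ extend the same $\sigma\in2^{\ell_m}$. The point $y$ lies in the lower half of $\sigma$ and $x$ lies in the upper half. Thus the pivot $\pi$ of $\sigma$ satisfies
$$\Phi(y){\restriction}L_m\le\pi<\beta{\restriction}L_m,$$
where the last inequality is strict by the choice of $m_0$. This contradicts $y\in P$. ∎

### 3.3 Characterizing the Turing degrees of counterexamples

**Theorem 3.5.** A Turing degree $\mathbf a$ contains a Martin-Löf random point of $2^{\mathbb N}$ that is not multiply recurrent if and only if $\mathbf a\ge\mathbf 0'$.

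*Proof.* The forward direction follows from Theorems 2.1 and A.2.

Conversely, let $\mathbf a\ge\mathbf 0'$. By Lemma A.6, take a Martin-Löf random $w$ with $w'\in\mathbf a$. Let $x=a\oplus w$, where $0.a=\Omega^w$. By Theorem A.3, $x$ is Martin-Löf random and has degree $\mathbf a$.

The map $\Psi(b\oplus v)=(b,v)$ and the $\Pi^0_1$ set $\{b\oplus v:0.b\ge\Omega^v\}$ show that $x$ is an endpoint. Now apply Lemma 3.3. ∎

### 3.4 Discussion

The transformation of Lemma 3.3 fixes the second coordinate, so it is not ergodic. The rotations of Theorem 3.1 are ergodic, which suggests the following.

**Question 3.6.** Can the failure of recurrence in Theorems 3.4 and 3.5 always be witnessed by ergodic transformations?

## 4 Effective multiple recurrence for a Turing complete point

The results so far might suggest that a Martin-Löf random point is multiply recurrent exactly when it is difference random. We show that this is false, completing the proof of Theorem 1.3.

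### 4.1 Constructing the point

**Theorem 4.1.** There is a multiply recurrent Martin-Löf random point $x\in2^{\mathbb N}$ with $x\equiv_T\emptyset'$.

*Proof.* We proceed in seven steps.

*Step 1: Sketching the construction*

We find $x$ by a depth-first search of a $\Pi^0_1$ class of random points. This makes $x$ Turing complete. A left-to-right search would produce an endpoint, so we decide the order during the search. The relevant decisions come so late that any given system has already determined how it moves the cylinders in question.

Suppose a point $y$ is blocked while we are examining it. Then one of its iterates has left $P$. Either we examined that iterate before $y$, or it left $P$ before we reached it. We make the order look random to each system, so that $y$ often comes before all its iterates. It follows that only a fixed proportion of each cylinder can be blocked while still in $P$ and under examination. Repeating this estimate gives a Martin-Löf test.

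*Step 2: Setting up the notation*

Let $\ell_0=1$ and $\ell_{m+1}=(4m+6)\ell_m$. A *node of level $m$* is a string of length $\ell_m$, and its *children* are its extensions of level $m+1$.

Let $\sigma$ be a node of level $m$. A *contest* at $\sigma$ is a pair $(c,K)$, where $K$ is a set of at least two children of $\sigma$ and $c\in K$. A *weighting* at $\sigma$ assigns nonnegative rationals $w(c,K)$ to these contests so that
$$\sum_{(c,K):\,d\in K}w(c,K)\le2^{-\ell_{m+1}}\qquad\text{for every child }d.\tag{2}$$
An *$m$-list* is a list of at most $2^{m\ell_m}$ weightings, each at some node of level $m$.

Let $(\varphi_e)$ enumerate the partial computable functions. If $e\le m$ and $\varphi_e(m)$ converges within $s$ steps to a code for an $m$-list, then the entries of that list are *in force* at stage $s$. We treat distinct entries as distinct weightings. At most $(m+1)2^{m\ell_m}\le2^{2m\ell_m}$ weightings are ever in force at level $m$.

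Fix a nonempty $\Pi^0_1$ class $Q\subseteq[0]$ containing only Martin-Löf random points. Let $(Q_s)$ be a computable decreasing sequence of clopen sets with intersection $Q$.

*Step 3: Defining the search*

At stage 0 the current node is the string $0$. At stage $s>0$, let $\sigma$ be the current node.

- If $[\sigma]\cap Q_s=\emptyset$, we *leave* $\sigma$ and make its parent current.
- Otherwise we *choose* a child of $\sigma$ that has not been chosen before, and make it current.

In the second case an unchosen child exists, since every child chosen earlier has been left and so is disjoint from $Q_s$.

It remains to say which child we choose. A contest $(c,K)$ is *open* until some member of $K$ is chosen. At that stage it is *decided*. It is *won* if that member is $c$, and *lost* otherwise. For a weighting $w$ in force at $\sigma$ and an unchosen child $d$, let
$$\Delta_w(d)=\sum_{(c,K)\text{ open},\ d\in K}w(c,K)\left(\mathbf 1[c=d]-\frac1{|K|}\right).$$
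Each open contest contributes zero to the sum of $\Delta_w(d)$ over unchosen $d$, so that sum vanishes.

We keep a number $Z_w$, equal to 0 when $w$ comes into force. We choose the least unchosen $d$ with
$$\sum_wZ_w\Delta_w(d)\le0,$$
where the sum is over the weightings in force at $\sigma$. Such a $d$ exists because these sums average to zero. We then add $\Delta_w(d)$ to each $Z_w$. This is the standard greedy rule for balancing vectors (Alon and Spencer 2016, §2.4).

**Lemma 4.2.** If a weighting $w$ at level $m$ comes into force at stage $t$, then
$$\left|\sum_{(c,K)\text{ decided at a stage}\,\ge\, t}w(c,K)\left(\mathbf 1[(c,K)\text{ is won}]-\frac1{|K|}\right)\right|\le2^{-(m+3)\ell_m}.$$

*Proof.* The sum is the final value of $Z_w$. By (2), $|\Delta_w(d)|\le2^{-\ell_{m+1}}$. Our rule therefore increases $\sum_wZ_w^2$ by at most $2^{2m\ell_m-2\ell_{m+1}}$ at each choice. At most $2^{\ell_{m+1}}$ choices are made at one node, so
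$$Z_w^2\le2^{2m\ell_m-\ell_{m+1}}=2^{-(2m+6)\ell_m}.\qquad∎$$

*Step 4: Showing that the limit is random and complete*

A node is *active* at stage $s$ if it is a prefix of the node that is current at the end of that stage. Each chosen node is active during a single interval of stages, and the intervals of siblings are disjoint.

A chosen node that meets $Q$ is never left. A chosen node disjoint from $Q$ is eventually left, by compactness. By induction, each level has exactly one node that is active from some stage on. Let $x$ be the union of these nodes. Then $x\in Q$, so $x$ is Martin-Löf random, and $x\le_T\emptyset'$ by the limit lemma.

For $m\ge1$, let $G_m$ be the union of the cylinders of all chosen nodes of level $m$. Then $x\in Q\cap G_m\subseteq[x{\restriction}\ell_m]$. So $x$ fails a difference test, and $x\ge_T\emptyset'$ by Theorem A.2.

*Step 5: Turning a system into weightings*

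Suppose toward a contradiction that (1) has no solution for some system $T_1,\dots,T_k$ with $x\in D$ and some $\Pi^0_1$ set $P\ni x$. Take $k$ least. Then
$$T_i^p(x)\ne x\qquad\text{for all }i\text{ and all }p\ge1.\tag{3}$$
Indeed, if $T_i^p(x)=x$, then either $k=1$ and $r=p$ solves (1), or the transformations $T_j^p$ with $j\ne i$ form a smaller counterexample.

For a node $\rho$, let $M_\rho=M(k,\lambda[\rho]/2)$. For $y\in D$, let
$$E(y)=\{v\in\{0,\dots,M_\rho-1\}^k:T^v(y)\in[\rho]\}.$$
Let $\mathcal F(y)$ be a maximal family of pairwise disjoint corners in $E(y)$, selected by a fixed algorithm from the finite set $E(y)$. Identify a corner with its pair $(v,r)$. Define a measure on $(2^{\mathbb N})^{k+1}$ by
$$\nu_\rho(A)=M_\rho^{-k}\int\#\big\{(v,r)\in\mathcal F(y):\big(T^v(y),T^{v+re_1}(y),\dots,T^{v+re_k}(y)\big)\in A\big\}\,d\lambda(y).$$
It has the following properties.

(A) It is concentrated on tuples $(y_0,\dots,y_k)$ of points of $[\rho]\cap D$ such that, for some $1\le r<M_\rho$, we have $y_i=T_i^r(y_0)$ for all $i\ge1$.

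(B) For Borel $Y$, the tuples with some coordinate in $Y$ have measure at most $\lambda(Y\cap[\rho])$. This holds because the corners are disjoint and each $T^v$ preserves measure.

(C) Its total mass is at least $\lambda[\rho]/(2k+2)$. Indeed, $\int|E(y)|\,d\lambda=M_\rho^k\lambda[\rho]$, and by maximality fewer than $M_\rho^k\lambda[\rho]/2$ points of $E(y)$ are uncovered.

(D) Its values on products of cylinders are computable, uniformly in $\rho$, by Lemma A.4.

For a tuple $\bar y=(y_0,\dots,y_k)$, put
$$K_m(\bar y)=\{y_i{\restriction}\ell_{m+1}:0\le i\le k\text{ and }y_i{\restriction}\ell_m=y_0{\restriction}\ell_m\}.$$
If this set has at least two elements, we call $(y_0{\restriction}\ell_{m+1},K_m(\bar y))$ the *contest of $\bar y$ at level $m$*. Each such contest separates a new coordinate from $y_0$, so $\bar y$ has at most $k$ contests.

Let $m\ge k+3$. For each node $\rho$ of level at most $m$ and each tuple $\bar\sigma=(\sigma_0,\dots,\sigma_k)$ of nodes of level $m$, write $[\bar\sigma]=\prod_i[\sigma_i]$. Give each contest $(c,K)$ at $\sigma_0$ the mass
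$$\nu_\rho\{\bar y\in[\bar\sigma]:\text{the contest of }\bar y\text{ at level }m\text{ is }(c,K)\}.$$
By (D), we can compute nonnegative rational lower approximations to these masses with total error at most $2^{-(m+3)\ell_m}$. By (B), they form a weighting $w_{\rho,\bar\sigma}$.

There are at most $2^{(k+3)\ell_m}$ pairs $(\rho,\bar\sigma)$, so these weightings form an $m$-list. Let $\varphi_e$ be a total function that outputs this list for $m\ge k+3$, and let $t(m)$ be its running time.

Call a node of level $m+1$ *late* if it is chosen at a stage $\ge t(m)$. If $x{\restriction}\ell_{m+1}$ is not late, it is the unique node of its level that is active at stage $t(m)$. Those nodes form a Solovay test, so $x{\restriction}\ell_{m+1}$ is late for almost all $m$.

Put $\gamma=\frac14(k+1)^{-(k+1)}$. Fix $m^*\ge\max\{e,k+3\}$ such that $2k\,2^{-\ell_{m^*}}\le\gamma$ and $x{\restriction}\ell_{m+1}$ is late for all $m\ge m^*$.

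*Step 6: Showing that many tuples survive*

Fix a node $\rho$ of level $m_0\ge m^*$. Tuples in $[\rho]^{k+1}$ have contests only at levels $m\ge m_0$. A contest at level $m$ is *counted* if it is decided at a stage $\ge t(m)$. A tuple *survives* if none of its contests is both counted and lost.

**Lemma 4.3.** The surviving tuples have $\nu_\rho$-measure at least $\gamma\lambda[\rho]$.

*Proof.* Order the contests of each tuple by level. Let $N_j$ be the set of tuples in $[\rho]^{k+1}$ for which none of the first $j$ contests is counted and lost. Thus $N_k$ is the set of survivors. Let $A_j$ consist of the tuples in $N_{j-1}$ whose $j$th contest exists and is counted, and let $B_j\subseteq A_j$ consist of those for which it is won.

The contests of $\bar y$ below level $m$ depend only on the tuple $\bar\sigma$ of its level-$m$ prefixes. So $A_j$ is a disjoint union, over certain pairs $(m,\bar\sigma)$, of the sets
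$$\{\bar y\in[\bar\sigma]:\bar y\text{ has a counted contest at level }m\}.$$
Apply Lemma 4.2 to $w_{\rho,\bar\sigma}$, allowing for the approximation error and using $|K|\le k+1$. In each of these sets, the mass of the tuples that win is at least $1/(k+1)$ times the mass of the set, minus $2\cdot2^{-(m+3)\ell_m}$.

There are at most $2^{m\ell_m}$ tuples $\bar\sigma$ at level $m$, so the errors add up to at most
$$\sum_{m\ge m_0}2\cdot2^{-3\ell_m}\le2\cdot2^{-2\ell_{m_0}}=:\varepsilon.$$
Hence $\nu_\rho(B_j)\ge\nu_\rho(A_j)/(k+1)-\varepsilon$. Since $A_j\subseteq N_{j-1}$,
$$\nu_\rho(N_j)=\nu_\rho(N_{j-1})-\nu_\rho(A_j)+\nu_\rho(B_j)\ge\frac{\nu_\rho(N_{j-1})}{k+1}-\varepsilon.$$
By (C) and the choice of $m^*$,
$$\nu_\rho(N_k)\ge2\gamma\lambda[\rho]-k\varepsilon\ge\gamma\lambda[\rho].\qquad∎$$

*Step 7: Building the test*

Let $(P_s)$ be a computable decreasing sequence of clopen sets with intersection $P$. Fix uniformly c.e. sets of strings $W_{i,r,\eta}$ that generate $T_i^{-r}[\eta]$ within $D$. Say that $\tau$ *forces $T_i^r$ into $\eta$* if $\tau$ extends a member of $W_{i,r,\eta}$.

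For a node $\rho$ of level at least $m^*$, let $S_\rho$ be the union of the sets $[\tau]\cap P_s$ over all stages $s$ and nodes $\tau\supsetneq\rho$ satisfying the following conditions.

(a) The node $\tau$ is active at stage $s$, and every node $\tau'$ with $\rho\subsetneq\tau'\subseteq\tau$ is late.

(b) For each $1\le r<M_\rho$ there is an $i$ such that $\tau$ forces $T_i^r$ into some $\eta$ with $[\eta]\cap P_s=\emptyset$.

(c) For each $1\le r<M_\rho$ and each $i$, the node $\tau$ forces $T_i^r$ into some $\eta$ incompatible with $\tau$.

These sets are uniformly $\Sigma^0_1$. If $\rho\subset x$, then $x\in S_\rho$. To see this, take a sufficiently long node $\tau\subset x$ and then a sufficiently large $s$. Condition (a) follows from the choice of $m^*$, condition (b) from the failure of (1), and condition (c) from (3).

**Lemma 4.4.** A tuple as in (A) with all its coordinates in $S_\rho$ does not survive.

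*Proof.* Let $(\tau_i,s_i)$ witness $y_i\in S_\rho$. By (c), for every $i\ge1$ we have
$$y_i\notin[\tau_0]\quad\text{and}\quad y_0\notin[\tau_i].\tag{4}$$
For the second assertion, note that $y_0\in[\tau_i]$ would imply $y_i=T_i^r(y_0)\notin[\tau_i]$.

By (b), some $i\ge1$ has $y_i\notin P_{s_0}$. Since $y_i\in P_{s_i}$, it follows that $s_i<s_0$. Let $m$ be the last level at which $y_0$ and $y_i$ have the same prefix. Then $\bar y$ has a contest at level $m$.

By (4), $\tau_0$ has level greater than $m$, and so does $\tau_j$ for every $j\geq 1$ with $y_j{\restriction}\ell_m=y_0{\restriction}\ell_m$. Condition (a) now shows that every member of $K_m(\bar y)$ is late. So the contest is counted.

Finally, $y_i{\restriction}\ell_{m+1}$ is active at stage $s_i$, and its sibling $y_0{\restriction}\ell_{m+1}$ is active at the later stage $s_0$. The former was therefore chosen first, and the contest is lost. ∎

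By Lemma 4.4, almost every surviving tuple has a coordinate in $[\rho]\setminus S_\rho$. Property (B) and Lemma 4.3 give
$$\lambda([\rho]\setminus S_\rho)\ge\gamma\lambda[\rho].$$
By Lemma A.5, $x$ is not Martin-Löf random, contradicting Step 4. Hence $x$ is multiply recurrent. ∎

### 4.2 Discussion

By Theorems 3.5 and 4.1, the degree $\mathbf 0'$ contains Martin-Löf random points of both kinds. So, in contrast to difference randomness, multiple recurrence of a Martin-Löf random point is not determined by its Turing degree. We have not characterized this intermediate notion by tests, and all our counterexamples in Cantor space are endpoints.

**Question 4.5.** Is every Martin-Löf random point of $2^{\mathbb N}$ that fails to be multiply recurrent an endpoint?

**Question 4.6.** Does every degree above $\mathbf 0'$ contain a multiply recurrent Martin-Löf random point?

## A Appendix

### A.1 Cited results

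A partial map is *computable* if preimages of basic open sets are uniformly $\Sigma^0_1$ within its domain. We use three basic facts about Martin-Löf random points, for which see Downey and Hirschfeldt (2010):

- They lie in no null $\Pi^0_1$ set.
- Their images under computable measure-preserving maps are Martin-Löf random.
- They lie in only finitely many members of any *Solovay test*, that is, any c.e. family of cylinders of finite total measure.

**Theorem A.1** (Furstenberg and Katznelson 1978).

(a) If $T_1,\dots,T_k$ are commuting measure-preserving transformations and $\mu(P)>0$, then
$$\liminf_{N\to\infty}\frac1N\sum_{r=1}^N\mu\Big(\bigcap_iT_i^{-r}P\Big)>0.$$

(b) For all $k\geq1$ and $\delta>0$ there is an $M$ such that every subset of $\{0,\dots,M-1\}^k$ with at least $\delta M^k$ elements contains a corner.

For rational $\delta$, the least such $M\geq 1$ can be found by exhaustive search. We denote it by $M(k,\delta)$.

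A *difference test* consists of a $\Pi^0_1$ set $P$ and uniformly $\Sigma^0_1$ sets $G_j$ with $\mu(P\cap G_j)\le2^{-j}$. It captures the points of $P\cap\bigcap_jG_j$. A point is *difference random* if no difference test captures it. For this formulation, see Bienvenu et al. (2014).

**Theorem A.2** (Franklin and Ng 2011). A point $x\in2^{\mathbb N}$ is difference random if and only if it is Martin-Löf random and $x\not\ge_T\emptyset'$.

**Theorem A.3** (Downey et al. 2005). Let $\Omega^v$ be the halting probability of a fixed universal prefix-free oracle machine with oracle $v$. Then $v\mapsto\Omega^v$ is lower semicomputable, $\Omega^v$ is Martin-Löf random relative to $v$, and $\Omega^v\oplus v\equiv_Tv'$. Consequently, by van Lambalgen's theorem, $\Omega^v\oplus v$ is Martin-Löf random whenever $v$ is.

### A.2 Auxiliary lemmas

**Lemma A.4.** Fix a system on $(2^{\mathbb N},\lambda)$. The measure of $\bigcap_{v\in F}(T^v)^{-1}[\eta_v]$ is computable, uniformly in the finite set $F\subseteq\mathbb N^k$ and the strings $\eta_v$.

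*Proof.* As the $\eta_v$ range over all strings of their given lengths, these sets form a finite partition of $D$. Each is $\Sigma^0_1$ within $D$, so its measure is lower semicomputable. The measures sum to 1, so each is computable. ∎

The next lemma is the iteration used by Kučera (1985).

**Lemma A.5.** Let $L\subseteq\mathbb N$ be infinite and computable, and let $0<\gamma<1$. For strings $\rho$ with $|\rho|\in L$, let $S_\rho\subseteq[\rho]$ be uniformly $\Sigma^0_1$ sets with $\lambda(S_\rho)\le(1-\gamma)\lambda[\rho]$. If $x\in S_{x\restriction\ell}$ for all $\ell\in L$, then $x$ is not Martin-Löf random.

*Proof.* Let $G_0=2^{\mathbb N}$. Given the $\Sigma^0_1$ set $G_j$, effectively write it as a disjoint union of cylinders $[\rho]$ with $|\rho|\in L$. Let $G_{j+1}$ be the union of the corresponding sets $S_\rho$. Then $x\in G_j$ and $\lambda(G_j)\le(1-\gamma)^j$ for all $j$. ∎

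The last lemma is jump inversion in a $\Pi^0_1$ class, by the method of Jockusch and Soare (1972).

**Lemma A.6.** For every $A\ge_T\emptyset'$ there is a Martin-Löf random $w$ with $w'\equiv_TA$.

*Proof.* Let $C_0$ be a nonempty $\Pi^0_1$ class of Martin-Löf random points. Given $C_e$, let $C_e^*=\{v\in C_e:e\notin v'\}$ if this class is nonempty, and let $C_e^*=C_e$ otherwise.

Since $C_e^*$ has no computable member, it is not a singleton. Using $\emptyset'$, find the longest common prefix $\eta$ of its members, and put $C_{e+1}=C_e^*\cap[\eta A(e)]$.

Take $w\in\bigcap_eC_e$. The construction is computable in $A$ and decides $w'$, so $w'\le_TA$. Conversely, $w\oplus\emptyset'$ recovers the construction step by step, reading $A(e)$ from the bit of $w$ that follows $\eta$. Hence $A\le_Tw'$. ∎
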